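\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\plug}[2]{#1\langle #2\rangle}
\newcommand{\W}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\lz}{\mathbin{@}}
\newcommand{\lr}{\mathbin{\overrightarrow{@}}}
\newcommand{\rl}{\mathbin{\overleftarrow{@}}}
\newcommand{\gen}{\mathbin{\$}}
\newcommand{\anc}{\mathord{\uparrow}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\key}{\mathit{key}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Let}{\mathsf{let}\;}
\newcommand{\In}{\;\mathsf{in}\;}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}

\begin{document}

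\title[The Time--Space Trade-Off of Token-Guided Graph Rewriting]
{The Time--Space Trade-Off of Token-Guided Graph Rewriting:\\
Constant Overhead, Space Safety and a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muroya and Ghica's Dynamic GoI Machine evaluates a closed term of size $n$, in
$k$ beta-steps of call-by-need or call-by-value, in time $\bigO(nk)$. It was
proposed as a setting in which to trade time against space. We determine this
trade-off. For every $1\le\tau\le\lceil\sqrt n\,\rceil$ we give a deterministic
machine that takes time $\bigO(n+\tau k)$ and work space
$\bigO(\min\{F,\,L\sqrt n/\tau\})$, where $L$ is the peak number of live
bindings and stack frames, and $F$ is their peak size as flat closures.
With $\tau=1$ the machine has constant amortised overhead per beta-step and is
safe for space. With $\tau=\lceil\sqrt n\,\rceil$ it keeps a constant number of
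words per live binding. Assuming the Online Matrix--Vector conjecture, the whole
curve is optimal: no evaluator that supports a one-way input has time overhead
$n^a$ and space overhead $n^b$ with $a+b<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

An evaluation strategy fixes which beta-steps a program performs. It leaves open
what each step costs and how long the data it creates stay in memory. An
abstract machine has to settle both matters, and it usually settles one at the
expense of the other.

Muroya and Ghica~\cite{MG19} proposed the Dynamic GoI Machine (DGoIM) as a
framework for studying this tension. A token travels through a graph and triggers
rewrites on its way. Their main theorem~\cite[Thm.~5.4]{MG19} says that the machine
implements call-by-need and both orders of call-by-value, and that a closed term
of size $n$ needing $k$ beta-steps is evaluated in time $\bigO(nk)$. This makes it
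``efficient'' in the sense of Accattoli~\cite{Acc16}. Their bound on the size of
the graph is of the same order~\cite[Prop.~6.1]{MG19}. We ask how far the two
costs can be lowered together.

\subsection{Copying, Linking and Live Data}

The factor $n$ comes from copying the graph of a value and from opening its box.
Both can be avoided by pairing fixed code with linked environments. Accattoli and
Barras~\cite{AB17} showed that the overhead then drops to $\bigO(\log n)$ per
step, which is the best published bound we know of.

Linked environments, however, retain bindings that no code can use any more, and
everything those bindings point to~\cite{SA00,Cli98}. The usual remedy is the
\emph{flat} closure, which holds one pointer for each free variable. We write $F$
for the size of the live data in this form, and call a machine \emph{safe for
space} if its work space is proportional to the peak of $F$. Building one flat
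closure can cost $\Theta(n)$, so the factor $n$ returns. Flatt and
Findler~\cite{FF25} keep linked environments and make the garbage collector
responsible for space safety. They come within a size-of-source factor of
combining the time bounds of fast machines with the space bounds of compact ones.

Flat closures are themselves wasteful. If $m$ closures each mention the same $m$
variables, then $F$ is about $m^2$, although only $\bigO(m)$ bindings are live. A
more demanding yardstick is therefore the number $L$ of live bindings and stack
frames.

\subsection{Interleaving Token Passing with Collection}

In our machine the token moves over a fixed code graph, and its rewrites affect
only a second graph of bindings. Each transition takes constant time. At
intervals the machine tries to delete the dead bindings, and gives up if this
would cost more than $\tau$ times the work done since the previous attempt.

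Two difficulties arise. Variable look-up has to remain a constant-time operation
after most of an environment has been deleted. Also, a collector that follows
every free variable of every closure can spend time $\Theta(Ln)$. We show how to
find the live bindings in time $\bigO(L\sqrt n)$ with only $\bigO(L)$ extra words.
This is the source of the square root.

\subsection{Contributions}

Thm.~\ref{thm:main} gives the last three rows of the table below, for all three
strategies. The cost model is the unit-cost word RAM. The code takes $\bigO(n)$
read-only words, and $L$ and $F$ stand for peak values.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l||c|c|}
\hline
machine & overall time & work space\\ \hline\hline
DGoIM~\cite{MG19} & $\bigO(nk)$ & $\bigO(nk)$\\
linked environments~\cite{AB17} & $\bigO(n+k\log n)$ & not bounded by live data\\
flat closures & $\bigO(nk)$ & $\bigO(F)$\\ \hline
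this paper, $\tau=1$ & $\bigO(n+k)$ & $\bigO(\min\{F,L\sqrt n\})$\\
this paper, any $\tau$ & $\bigO(n+\tau k)$ & $\bigO(\min\{F,L\sqrt n/\tau\})$\\
this paper, $\tau=\lceil\sqrt n\,\rceil$ & $\bigO(n+k\sqrt n)$ & $\bigO(L)$\\ \hline
\end{tabular}
\end{center}

\noindent
No step-by-step implementation can be faster than $\bigO(n+k)$. Taken alone, this
time bound follows quickly by combining linked environments with dynamic level
ancestors~\cite{Die91,AH00}. The work lies in keeping it while space is reclaimed.

One would like time $\bigO(n+k)$ together with space $\bigO(L)$.
Thm.~\ref{thm:lower} shows that, once programs may read input, this is impossible
unless the Online Matrix--Vector conjecture~\cite{HKNS15} fails. Under the same
conjecture, no point of our trade-off can be improved by a power of $n$. The lower
bound assumes nothing about how an evaluator represents terms.

Sec.~\ref{sec:calculus} recalls the semantics and defines $L$ and $F$.
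Sec.~\ref{sec:machine} presents the machine and Sec.~\ref{sec:gc} its collector.
The upper bound is proved in Sec.~\ref{sec:cost} and the lower bound in
Sec.~\ref{sec:lower}. Sec.~\ref{sec:related} discusses related work and what
remains open.

\section{A Term Calculus with Live-Space Measures}\label{sec:calculus}

Terms and values are given by
\[
 u ::= x \mid \lambda x.u \mid u\lz u \mid u\lr u \mid u\rl u \mid u\oplus u,
 \qquad v ::= \lambda x.u .
\]
The three applications are those of~\cite{MG19}: call-by-need, left-to-right
call-by-value and right-to-left call-by-value. We write $\gen$ for any of them.
The extra constructor $\oplus$ branches on the next bit of an infinite input
stream, and plays a real part only in Sec.~\ref{sec:lower}. Throughout, $t$ is a
closed term with $n$ nodes, and $s:=\lceil\sqrt n\,\rceil$.

A \emph{state} $(u,S,H)$ consists of a \emph{focus} $u$, a \emph{stack} $S$ of
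frames of the forms $\hole\gen u'$, $u'\gen\hole$ and $\#x$, and a \emph{heap} $H$
that maps names to terms. The \emph{evaluation} of $t$ starts at
$(t,\varepsilon,\emptyset)$, follows Fig.~\ref{fig:rules}, and \emph{terminates}
if it reaches a state $(v,\varepsilon,H)$. Beta-steps and input steps are called
\emph{principal}. For a term without $\oplus$, these are just the beta-steps.

\begin{figure}[ht]
\begin{align}
 (u\lz u',\ S,\ H) &\to (u,\ \hole\lz u':S,\ H) \label{r1}\\
 (\lambda x.u,\ \hole\lz u':S,\ H) &\to_\beta (u,\ S,\ H[x\mapsto u']) \label{r2}\\
 (u\lr u',\ S,\ H) &\to (u,\ \hole\lr u':S,\ H) \label{r3}\\
 (v,\ \hole\lr u':S,\ H) &\to (u',\ v\lr\hole:S,\ H) \label{r4}\\
 (v,\ (\lambda x.u)\lr\hole:S,\ H) &\to_\beta (u,\ S,\ H[x\mapsto v]) \label{r5}\\
 (u\rl u',\ S,\ H) &\to (u',\ u\rl\hole:S,\ H) \label{r6}\\
 (v,\ u\rl\hole:S,\ H) &\to (u,\ \hole\rl v:S,\ H) \label{r7}\\
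 (\lambda x.u,\ \hole\rl v:S,\ H) &\to_\beta (u,\ S,\ H[x\mapsto v]) \label{r8}\\
 (x,\ S,\ H[x\mapsto u]) &\to (u,\ \#x:S,\ H) \label{r9}\\
 (v,\ \#x:S,\ H) &\to (v,\ S,\ H[x\mapsto v]) \label{r10}\\
 (u_0\oplus u_1,\ S,\ H) &\to (u_i,\ S,\ H)
   \quad\text{($i$ is the next input bit)} \label{r11}
\end{align}
\caption{Operational Semantics. In a beta-step, $x$ is first renamed to a fresh name.}
\label{fig:rules}
\end{figure}

This is the sub-machine semantics of~\cite[Fig.~1]{MG19}, written in the style of
Sestoft~\cite{Ses97}. That semantics acts on terms $\plug{E}{\W{u}}$ with explicit
substitutions, where $E$ is an evaluation context and $\W{\cdot}$ marks the
focus. The letter $A$ denotes a context made of explicit substitutions only.

\begin{lem}\label{lem:flat}
For $t$ without $\oplus$, the evaluation of $t$ matches its sub-machine evaluation
step for step, with the same rule numbers. One terminates if and only if the other does.
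\end{lem}
\begin{proof}
By~\cite[Lem.~2.1]{MG19}, in a reachable term $\plug{E}{\W{u}}$ the focus $u$ is
free of explicit substitutions, and each side term of $E$ has the form
$\plug{A}{u'}$ with $u'$ free of them. The same holds hereditarily inside $A$.
Take all binders distinct, and read a stack off $E$ by
\begin{gather*}
 \st(\hole)=\varepsilon,\qquad \st(E[x\leftarrow \plug{A}{u'}])=\st(E),\qquad
 \st(\plug{E'}{x}[x\leftarrow E])=\st(E)\cdot\#x\cdot\st(E'),\\
 \st(E\gen\plug{A}{u'})=\st(E)\cdot(\hole\gen u'),\qquad
 \st(\plug{A}{u'}\gen E)=\st(E)\cdot(u'\gen\hole).
\end{gather*}
Let $H$ contain $x\mapsto u'$ for every substitution $[x\leftarrow\plug{A}{u'}]$,
at any depth, that did not give a frame $\#x$. The state $(u,\st(E),H)$ does not
record where the contexts $A$ sit. Once their movement is ignored, each of the ten
sub-machine rules is the rule of Fig.~\ref{fig:rules} with the same number.
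Both systems are deterministic. A sub-machine evaluation of a closed term stops
exactly at the terms $\plug{A}{\W{v}}$~\cite[proof of Prop.~5.3]{MG19}, and these
give the states $(v,\varepsilon,H)$.
\end{proof}

\begin{lem}\label{lem:count}
A terminating evaluation with $k$ principal steps has at most $11k$ steps.
\end{lem}
\begin{proof}
A frame pushed by \eqref{r1}, \eqref{r3} or \eqref{r6} is changed at most once, by
\eqref{r4} or \eqref{r7}, and is then removed by a beta-step. So the rules other
than \eqref{r9} and \eqref{r10} are used at most $3k$ times. A state with a
variable in focus results either from one of these steps, or from \eqref{r9}
applied to a name that is bound to a variable. The latter happens at most once for
each of the at most $k$ names, since the name is next bound to a value. Hence
\eqref{r9} is used at most $4k$ times, and \eqref{r10} equally often.
\end{proof}

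\begin{defi}[Live space]
The \emph{pieces} and the \emph{live} names of a state $(u,S,H)$ are defined
inductively. The focus and the term in each frame are pieces. A name is live if it
is free in a piece or appears in a frame $\#x$. If $x$ is live and in the domain
of $H$, then $H(x)$ is a piece. We put
\[
 L:=1+|S|+|\{x\in\operatorname{dom}H : x\text{ is live}\}|,\qquad
 F:=L+\sum_{u'\text{ a piece}}|\mathit{FV}(u')| ,
\]
where $\mathit{FV}(u')$ is the set of free names of $u'$, and equal pieces in
different places are counted separately.
\end{defi}

There are at most $L$ pieces and at most $L$ live names. Under the correspondence
of Lem.~\ref{lem:flat}, $F$ exceeds the size of the term held by the DGoIM by at
most one, even if the dead substitutions are erased from that term.

\section{The Token-Guided Collecting Machine}\label{sec:machine}

We use a word RAM with the usual arithmetic and Boolean operations, and with a
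fixed number of precomputed constants that depend on the word length $w$. We assume
that $w$ is at least a suitable constant times $\log(n+L)$ throughout a run.
\emph{Work space} is the length of the initial segment of writable memory in use.
A node counts among its own ancestors and descendants. We rely on the following
deterministic results.

\begin{enumerate}
\item[(T1)] A forest that grows by insertion of leaves to at most $m$ nodes can be
 kept in $\bigO(m)$ words, after $\bigO(m)$ set-up time, so that inserting a leaf
 and finding the ancestor at a given distance take constant time~\cite{AH00}.
\item[(T2)] After linear preprocessing, lowest common ancestors in a fixed tree
 take constant time~\cite{BF00}.
\item[(T3)] A forest with $m$ nodes can be covered, in linear time, by vertical
 paths (\emph{ladders}) of total length at most $2m$. Each node is assigned a
 ladder. If the node has a descendant at distance $h$, this ladder contains all
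 its ancestors within distance $h$~\cite{BF04}.
\item[(T4)] A set of $\bigO(w)$ integers can be kept in linear space with
 constant-time insertion and successor search~\cite{PT14}.
\item[(T5)] A dictionary on $m$ keys from $[0,n]$, with $\bigO(m)$ words and
 constant-time look-up, can be built in time $(m\log (n+1))^{\bigO(1)}$ and space
 $\bigO(m)$. This is the scheme of~\cite{FKS84}, with its prime and its
 multipliers found by exhaustive search.
\end{enumerate}

\subsection{Code, Cells and the Token}

The code graph is the syntax tree of $t$. Its nodes are \emph{positions}, and its
leaves are \emph{occurrences}. The level $\lev(p)$ is the number of abstractions
strictly above $p$. The key $\key(o)\in[1,n]$ of an occurrence is the level of the
body of its binder. An occurrence $o$ below $p$ is free in $p$ exactly when
$\key(o)\le\lev(p)$. Two occurrences free in $p$ belong to the same variable
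exactly when their keys agree.

Names are represented by \emph{cells}, which form a tree. Its root is a dummy cell
of depth $0$. We write $e\anc\ell$ for the ancestor of $e$ at depth $\ell$. A
\emph{closure} is a pair $(p,e)$ in which $e$ has depth $\lev(p)$. It denotes the
sub-term at $p$, with the free variable of key $\ell$ replaced by the name
$e\anc\ell$. A cell holds a closure for its heap entry, and is empty while a frame
$\#$ points to it. The \emph{token} carries the focus and the stack, again with
closures in place of terms.

Transitions are the rules of Fig.~\ref{fig:rules}, read on closures. At an
application or at $\oplus$, the closure $(p,e)$ is replaced by closures $(p',e)$
for children $p'$ of $p$. A beta-step with abstraction $(p,e)$ creates a child
$e'$ of $e$, stores the argument in it, and focuses on $(p',e')$, where $p'$ is
the body of $p$. Rule~\eqref{r9} at $(o,e)$ takes the content out of
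$e\anc\key(o)$, and rule~\eqref{r10} writes the focus back. Each transition changes
the denoted state exactly as the corresponding rule does. The only operation
that is not obviously of constant cost is finding $e\anc\key(o)$.

\subsection{Layouts of Free Variables}

Listing the free variables of every position would take quadratic space. The next
lemma lets the lists overlap, at the price of some useless entries, in the manner
of Chazelle's filtering search~\cite{Cha86}. We state it abstractly because it is
used twice.

A \emph{scoped tree} is a rooted tree with $m$ nodes in which some leaves, the
occurrences, have colours from $[1,m]$. Each colour in use has a \emph{binder}, a
node strictly above all its occurrences. An occurrence $o$, and its colour, are
\emph{free} in an ancestor $p$ of $o$ if the binder is strictly above $p$. Let
$\varphi(p)$ be the number of colours free in $p$. The code graph is a scoped
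tree, with variables as colours.

\begin{lem}[Layout]\label{lem:layout}
In time $\bigO(m)$ one can compute, for all nodes $p$, the number $\varphi(p)$ and
an array segment $W_p$ of distinct occurrences that are descendants of $p$, such that:
\begin{enumerate}
\item[(a)] $|W_p|\le 2\varphi(p)$, and $W_p$ contains every colour free in $p$;
\item[(b)] given $p$ and an occurrence $o$ free in $p$, an entry of $W_p$ with the
 colour of $o$ can be located in constant time.
\end{enumerate}
\end{lem}
\begin{proof}
We count colours as Hui does~\cite{Hui92}. Put weight $+1$ on each occurrence,
$-1$ on the lowest common ancestor of each two consecutive occurrences of one
colour, and $-1$ on the binder of each colour. Then $\varphi(p)$ is the total
weight of the subtree at $p$, and (T2) gives all these numbers in linear time.

Define the lists bottom-up. For an occurrence $o$, let $W_o=[o]$. For any other
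node $p$, let $V_p$ be the concatenation of the lists of its children. If
$|V_p|\le2\varphi(p)$, let $W_p=V_p$. Otherwise call $p$ a \emph{checkpoint}, and
let $W_p$ keep from $V_p$ one occurrence of each colour free in $p$. Then (a) holds
by induction. A checkpoint discards more than half of $V_p$, and a discarded
occurrence never reappears. So the lists $V_q$ of all checkpoints $q$ have total
length at most $2m$. With linked lists the construction takes linear time, and we
store each such $V_q$ as an array. The list of the root is empty. Hence a non-empty
$W_p$ has a nearest checkpoint $q$ strictly above $p$, and it is a segment of $V_q$.

For (b), make the entries of these arrays into a forest. If an entry of $V_q$ has
a colour free in $q$, its parent is the entry of that colour in the segment $W_q$.
Let $\kappa(p)$ be the number of checkpoints strictly above $p$. Given $o$ free in
$p$, let $q_1,\dots,q_j$ be the checkpoints on the path from $o$ up to and
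including $p$, so that $j=\kappa(o)-\kappa(p)$. Put $q_0=o$. The colour of $o$ is
free in every $q_i$. Therefore the ancestor at distance $j$ of the entry $W_o$ is
an entry of that colour in $W_{q_j}$, which is a sub-segment of $W_p$. It is found
by (T1).
\end{proof}

\subsection{Stored States and Look-Up}

Only part of the tree of cells is stored. There are three kinds of \emph{record}.
\emph{Old cells} are the root and the cells that were live at the last collection.
\emph{Young cells} are those created since. There is also one \emph{stub} for each
closure $(p_0,e_0)$ that was a piece at the last collection. The stub stands for
$e_0$, which need not itself be stored. Every record other than the root has an
\emph{up} pointer. We maintain three invariants.

\begin{enumerate}
\item[(I1)] A closure $(p,e)$ is stored as $p$ and a pointer to a stub or a young
 cell standing for $e$. Up pointers arrange the young cells in trees rooted at
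 stubs, and each young cell knows its stub. If the pointer leads into the tree of
 the stub for $(p_0,e_0)$, then $p$ is a descendant of $p_0$, and $e$ is $e_0$
 extended by the young cells on the path from the stub.
\item[(I2)] The chain of up pointers that starts at a record standing for $e$
 passes through exactly those stored cells that are ancestors of $e$, in order.
\item[(I3)] The stub for $(p_0,e_0)$ has an \emph{index}. Given an occurrence $o$
 free in $p_0$, the index returns the old cell $e_0\anc\key(o)$ in constant time.
\end{enumerate}

\noindent
The initial state has the root cell and one stub, for $t$, with an empty index. We
keep the forest of stubs and young cells in the structure (T1). The \emph{size} of
a stored state is the number of its records and frames plus the number of words
in its indexes.

\begin{lem}[Look-up]\label{lem:lookup}
Given a stored closure $(p,e)$ and an occurrence $o$ free in $p$, the cell
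$e\anc\key(o)$ is stored and can be found in constant time. Each transition takes
constant time, preserves the invariants, and increases the size by at most one.
\end{lem}
\begin{proof}
Let $(p_0,e_0)$ be as in (I1). If $\key(o)>\lev(p_0)$, the cell is young and lies
at distance $\lev(p)-\key(o)$ above $e$, so (T1) finds it. Otherwise $o$ is free in
$p_0$ and $e\anc\key(o)=e_0\anc\key(o)$, so (I3) applies.

A transition moves closures, replaces positions by their children, and adds at
most one frame or one young cell. The up pointer of a new cell is the pointer of
the abstraction being applied, and the new cell is a leaf. All of this preserves
(I1)--(I3).
\end{proof}

\section{Implementation of Garbage Collection}\label{sec:gc}

A collection marks the live cells and then rebuilds the stored state from them. In
this section $L$ and $F$ refer to the current state.

\subsection{Marking}

We first mark the root and the cells named in frames $\#$. We then \emph{scan}
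every piece once, starting with those in the token and adding the content of each
newly marked cell to a work list. Scanning $(p,e)$ must ensure that
$e\anc\key(o)$ is marked for every $o$ free in $p$. Doing this separately for each
piece takes time proportional to $F$. To do better, scans of large pieces have to
share work, and we prepare the code for this.

Cut the left-to-right sequence of occurrences into at most $s$ \emph{columns} of
length at most $s$. The occurrences below a position $p$ form an interval. The
\emph{core} of $p$ is the set of columns inside this interval, and the fewer than
$2s$ remaining occurrences are its \emph{fringe}. Any two such intervals are nested or
disjoint, and so are any two cores. Hence there are fewer than $2s$ distinct
non-empty cores. Write $\Lambda(J)$ for the set of keys that occur in a core $J$.

\begin{lem}[Chunks]\label{lem:chunks}
The code can be preprocessed in time $\bigO(n)$ so that the following holds for
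each non-empty core $J$. The range $[1,n]$ is partitioned into intervals
$K_1<\dots<K_r$, called \emph{chunks}, with $|\Lambda(J)\cap K_j|\ge s$ for all
$j<r$. In time $\bigO(s)$ and constant space, one can find the chunk that contains
a given number. Within the same bounds, one can enumerate occurrences in $J$ whose
keys make up the set $\Lambda(J)\cap K_j$.
\end{lem}
\begin{proof}
The cores, their inclusion order, and the least core containing each column can be
computed in time $\bigO(n+s^2)=\bigO(n)$. In each column keep one occurrence of
each key that occurs there, and call it a \emph{point}. A key has at most $s$ points.
Cut $[1,n]$ into intervals, called \emph{bands}, by closing a band as soon as it
has at least $s$ points. There are at most $s+1$ bands, each with fewer than $2s$ points.

For each band $B$, form a scoped tree with $\bigO(s)$ nodes. It consists of a new
root, the non-empty cores ordered by inclusion, and the points of $B$. Each point
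hangs from the least core that contains it, or from the root if there is none.
Colours are keys, renumbered consecutively, and all are bound at the root.
Lem.~\ref{lem:layout} gives, for each core $J$, a list $W_{J,B}$ of points in $J$
whose keys make up $\Lambda(J)\cap B$. Its length is less than $2s$ and at most
$2|\Lambda(J)\cap B|$. All bands together take time $\bigO(s^2)$.

For each $J$, group consecutive bands into chunks, closing a chunk as soon as its
lists $W_{J,B}$ have total length at least $2s$. This takes time $\bigO(s)$ per
core. A closed chunk contains at least $s$ keys of $\Lambda(J)$. Every chunk has
at most $s+1$ bands and fewer than $4s$ list entries.
\end{proof}

A piece $(p,e)$ with $\varphi(p)<2s$ is scanned by looking up the entries of $W_p$
that are free in $p$. If $\varphi(p)\ge2s$, the core $J$ of $p$ is non-empty. In this
case the scan uses \emph{flags}: each cell has a linked list of cores, which is empty
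when marking starts. Let $K_i$ be the chunk of $J$ that contains $\lev(p)$.
\begin{enumerate}
\item[(S1)] Mark $e\anc\key(o)$ for each fringe occurrence $o$ free in $p$. Mark
 $e\anc\ell$ for each $\ell\in\Lambda(J)\cap K_i$ with $\ell\le\lev(p)$.
\item[(S2)] For $j=i-1,\dots,1$ in turn, let $c_j:=e\anc\max(\Lambda(J)\cap K_j)$.
 If $c_j$ has the flag $J$, stop. Otherwise put the flag $J$ on $c_j$, and mark
 $e\anc\ell$ for all $\ell\in\Lambda(J)\cap K_j$.
\end{enumerate}
Every key used here comes with an occurrence free in $p$, so
Lem.~\ref{lem:lookup} applies to each look-up.

\begin{prop}[Marking]\label{prop:mark}
The procedure marks exactly the root and the live cells, and computes $L$ and $F$.
It takes time $\bigO(\min\{F,Ls\})$ and $\bigO(L)$ extra words.
\end{prop}
\begin{proof}
A scan marks only cells that are free in its piece. To see that it misses none, we
show that the following holds between scans: if a cell $c$ has the flag $J$, then
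$c\anc\ell$ is marked for every $\ell\in\Lambda(J)$ that is at most the depth of
$c$. If a scan stops at $c_j$, the flag it meets was placed by an earlier scan. So
the cells belonging to $K_1,\dots,K_j$ are already marked, and the scan has itself
marked the rest. Whether or not it stops early, it therefore fulfils its task and
establishes the property for its new flags. Thus every piece is scanned, once,
and $L$ and $F$ can be accumulated on the way.

A small piece costs $\bigO(1+\varphi(p))$, which is $\bigO(s)$. For a large piece,
(S1) and each iteration of (S2) cost $\bigO(s)$, since a list of flags has fewer
than $2s$ entries. All keys of $\Lambda(J)$ in $K_1,\dots,K_{i-1}$ belong to
variables free in $p$, so $(i-1)s\le\varphi(p)$. Hence a large piece costs
$\bigO(\varphi(p))$, and the total time is $\bigO(F)$.

For the other two bounds it suffices to show that at most $3L$ flags are placed,
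because every iteration of (S2) places a flag or ends a scan. Call the flag $J$ on
$c_j$ \emph{inner} if the same scan goes on to place $J$ on $c_{j-1}$. Each scan
places at most one flag that is not inner, which accounts for at most $L$ flags.

To an inner flag associate the set $\{e\anc\ell:\ell\in\Lambda(J)\cap K_j\}$. It
consists of at least $s$ live cells. Suppose that the sets of two inner flags
with the same $J$ share a cell $c$. The depth of $c$ determines $j$, and in both
scans $c_{j-1}=c\anc\max(\Lambda(J)\cap K_{j-1})$. The flag $J$ is placed on that
cell only once. So the two scans are the same, and so are the two flags. The sets
for a fixed $J$ are therefore disjoint, and $J$ has at most $L/s$ inner flags.
There are fewer than $2s$ cores, which gives at most $2L$ inner flags in all.
\end{proof}

\subsection{Rebuilding}

Once dead cells are removed, the depth of a cell no longer tells us its distance
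from a descendant. We need to find ancestors by their original depth. This is a
special case of the weighted ancestor problem~\cite{KL07}. The next lemma combines
standard techniques for that problem and for level ancestors~\cite{BF04}.

\begin{lem}[Keyed ancestors]\label{lem:keyed}
Let a tree with $m$ nodes have keys in $[0,n]$ that strictly increase from parent
to child. In time $\bigO(ms)$ and space $\bigO(m)$ one can build a structure that,
given a node and the key $\ell$ of one of its ancestors, returns that ancestor in
constant time.
\end{lem}
\begin{proof}
First, a constant-time dictionary on $m'$ keys from $[0,n]$ can be built in time
$\bigO(m's)$ and space $\bigO(m')$. Fix $\delta>0$ so small that (T5) takes time
$\bigO(s)$ on fewer than $d:=\lceil n^\delta\rceil+1$ keys. Keys have a constant
number of digits in base $d$. As long as a set has at least $d$ keys, split it on
the next digit with an array of length $d$. Each digit position uses at most $m'$
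array entries in total. Apply (T5) to the small sets that remain.

Let $g:=\lfloor\log_2n\rfloor+1$, and call a node \emph{big} if it has at least
$g$ descendants. The other nodes form maximal subtrees, called \emph{twigs}, with
fewer than $g$ nodes each. Within a twig, represent sets of nodes as bit masks,
which are numbers in $[0,n]$. Each node stores the mask of its ancestors in the
twig. One dictionary maps a key to the mask of the nodes with that key, and another
maps a one-bit mask to its node. Consider a query from a node of the twig. If
$\ell$ is at least the key of the root of the twig, the intersection of two masks
identifies the answer. Otherwise we restart from the parent of that root, which is big.

Each big node points to a big descendant $z$ that has no big child. There are at
most $m/g$ such nodes $z$, as their subtrees are disjoint. Each $z$ stores its
$\bigO(g)$ ancestors at distances $0,1,2,4,\dots$, ordered by key in the structure
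(T4). One depth-first traversal finds them all. Each ladder of (T3) is given a
dictionary from keys to nodes. For a query from a big node, pass to $z$ and find
the stored ancestor $c$ with the least key that is at least $\ell$. If $c$ is not
the answer, then $c$ is at some distance $2^i$ from $z$, and the answer is less than
$2^i$ above $c$. So the answer is on the ladder of $c$, and one look-up finds it.
The dictionaries hold $\bigO(m)$ keys altogether.
\end{proof}

\begin{prop}[Rebuilding]\label{prop:rebuild}
After marking, a stored state of size $\mu$ can be replaced by one that has the
same token and live cells, no young cells, and satisfies (I1)--(I3), in either of
two ways:
\begin{enumerate}
\item[(a)] in time $\bigO(\mu+F)$ and space $\bigO(\mu+F)$, with new size $\bigO(F)$;
\item[(b)] in time $\bigO(\mu+Ls)$ and space $\bigO(\mu)$, with new size $\bigO(L)$.
\end{enumerate}
\end{prop}
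\begin{proof}
We build the new state beside the existing one, which remains available for
look-ups. One traversal of the tree of up pointers finds, for every record, the
first marked cell on its chain. Copy the marked cells, and let each point up to
its nearest marked proper ancestor. Give every piece $(p,e)$ a new stub, which
points up to the deepest marked ancestor of $e$. By (I2) for the existing state,
these are the cells that the traversal found. This takes time $\bigO(\mu)$,
creates $\bigO(L)$ records and frames, and establishes (I1) and (I2).

For (a), the index of the stub is an array parallel to $W_p$. For each entry $o$
that is free in $p$, it holds the copy of $e\anc\key(o)$. By Lem.~\ref{lem:layout}
these arrays have total length at most $2F$ and answer queries in constant time.

For (b), apply Lem.~\ref{lem:keyed} to the tree of copied cells, with original
depths as keys. All stubs share this structure. If $o$ is free in $p$, then
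$e\anc\key(o)$ is live. It is therefore an ancestor of the cell to which the stub
points up, and one query finds it.
\end{proof}

\section{Time- and Space-Cost Analysis}\label{sec:cost}

It remains to decide when to collect. Fix an integer $\tau$ with $1\le\tau\le s$.
For each state put
\[
 Q:=\min\{F,\ Ls/\tau\}.
\]
Then $L\le Q$ and $\min\{F,Ls\}\le\tau Q$. By Prop.~\ref{prop:mark} there is a
constant $C_0$ such that marking takes at most $C_0\tau Q$ machine steps.

The machine runs in \emph{phases}. A phase that starts with a stored state of size
$\mu$ performs $\mu$ transitions, unless the evaluation terminates first. It then
runs the marking procedure for at most $C_0\tau\mu$ machine steps. If marking
finishes and shows that $Q\le\mu$, the state is rebuilt, by method (a) if
$F\le Ls/\tau$ and by method (b) otherwise. In every other case the marks and flags
are erased. Finally, the structure (T1) is set up afresh, with enough room for the
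next phase.

\begin{lem}\label{lem:phase}
A complete phase that starts at size $\mu$ takes time $\bigO(\tau\mu)$ and space
$\bigO(\mu)$, including the set-up for the next phase. It ends at size $\bigO(Q)$,
where $Q$ refers to its last state.
\end{lem}
\begin{proof}
By Lem.~\ref{lem:lookup}, the transitions take time $\bigO(\mu)$ and lead to size
at most $2\mu$. Live cells are stored, so $L=\bigO(\mu)$. Marking, whether or not it
is completed, thus takes time $\bigO(\tau\mu)$ and space $\bigO(\mu)$.

If $Q>\mu$, nothing is rebuilt, and the size is at most $2\mu<2Q$. If $Q\le\mu$,
marking finishes within its limit and the state is rebuilt. Method (a) is used when
$F=Q\le\mu$, and method (b) when $Ls=\tau Q\le\tau\mu$. By
Prop.~\ref{prop:rebuild}, either takes time $\bigO(\tau\mu)$ and space $\bigO(\mu)$,
and leaves size $\bigO(Q)$. In all cases the new size is $\bigO(\mu)$, so the
set-up for the next phase fits in the same bounds. Using relative addresses, we
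can also move the new state to the start of the work memory.
\end{proof}

\begin{thm}[Correctness, with time and space bounds]\label{thm:main}
A closed term $t$ of size $n$ can be compiled in time $\bigO(n)$ into $\bigO(n)$
words of read-only code, on which the following holds for every integer
$1\le\tau\le\lceil\sqrt n\,\rceil$.
\begin{enumerate}
\item The machine follows the evaluation of $t$ step for step. For every $N$, the
 first $N$ steps take time $\bigO(\tau(N+1))$ and work space
 \[
  \bigO\Bigl(\max_{0\le i\le N}\ \min\bigl\{F_i,\ L_i\sqrt n/\tau\bigr\}\Bigr),
 \]
 where $L_i$ and $F_i$ are the measures of the state after $i$ steps.
\item The evaluation terminates if and only if the machine reaches a final state.
 If it terminates at $(v,\varepsilon,H)$ after $k$ principal steps, then the final
 token denotes $v$, and each live cell $x$ holds a closure denoting $H(x)$. The
 overall time, compilation included, is $\bigO(n+\tau k)$.
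\end{enumerate}
The implied constants are absolute.
\end{thm}
\begin{proof}
Compilation consists of Lem.~\ref{lem:layout} for the code graph and
Lem.~\ref{lem:chunks}. By Lem.~\ref{lem:lookup} and Prop.~\ref{prop:rebuild} the
invariants always hold, so every transition can be carried out and acts as in
Fig.~\ref{fig:rules}. By Lem.~\ref{lem:phase}, a complete phase costs $\bigO(\tau)$
for each of its transitions. An incomplete phase costs $\bigO(1)$ per transition,
since its set-up has already been paid for. The first phase starts at constant
size. Each later phase starts at size $\bigO(Q)$ and uses space $\bigO(Q)$, where
$Q$ refers to its first state. This proves (1). Part (2) follows from (1) and
Lem.~\ref{lem:count}.
\end{proof}

By Lem.~\ref{lem:flat}, the theorem covers exactly the evaluations treated
in~\cite[Thm.~5.4]{MG19}. We record the two ends of the range, with $L$ and $F$
now standing for peak values.

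\begin{cor}
Under call-by-need and under either order of call-by-value, a closed term of size
$n$ that needs $k$ beta-steps can be evaluated in time $\bigO(n+k)$ and work space
$\bigO(\min\{F,L\sqrt n\})$. It can also be evaluated in time $\bigO(n+k\sqrt n)$
and work space $\bigO(L)$.
\end{cor}

\section{Time vs.\ Space}\label{sec:lower}

We now show that the product of the two overheads cannot be made polynomially
smaller than $\sqrt n$. Fix any one of the three strategies, and write its
application as juxtaposition. Let $I:=\lambda z.z$, $\true:=\lambda x.\lambda y.x$
and $\false:=\lambda x.\lambda y.y$.

\begin{defi}[Evaluators]
Let $a,b\ge0$. An \emph{$(a,b)$-evaluator} consists of a polynomial-time compiler
and a deterministic word-RAM program, the \emph{runner}. The runner has read-only
access to the compiled code and one-way access to the input. There must be a
constant $C$ with the following property. Suppose that a term of size $n$
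terminates on some input after $k$ principal steps, that the peak of $L$ is
$L^*$, and that $w\ge C\log(n+k)$. Then the runner halts in time $Cn^a(k+1)$, uses
work space at most $Cn^bL^*$, and reports whether the final value is $\true$.
\end{defi}

A runner need not use closures, follow the reduction steps, or collect garbage in
any recognisable way.

The \emph{Online Matrix--Vector (OMv) conjecture} concerns the task of multiplying
an $m\times m$ Boolean matrix by $m$ vectors, where each product is due before the
next vector arrives. It states that, for every $\epsilon>0$, no algorithm does this
in time $\bigO(m^{3-\epsilon})$ with error probability at most $1/3$. We use the
following consequence, due to Henzinger et al.~\cite[Sec.~2]{HKNS15}. Even after
polynomial-time preprocessing of the matrix $M$, no algorithm computes the Boolean
products $\mathbf u^{\top}M\mathbf v$ for $m$ on-line pairs
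$(\mathbf u,\mathbf v)$ in total time $\bigO(m^{3-\epsilon})$ with error
probability at most $1/3$.

The idea is to write a loop that reads random bits and keeps them reachable
exactly when $\mathbf u^{\top}M\mathbf v=1$. If the product is $0$, the runner must
stay small. If it is $1$, the runner must remember the bits. Its memory usage
therefore reveals the product.

Let $\oplus$ associate to the right. With $c$ fresh, abbreviate
\[
 \Let x=u\In u' \;:=\; (\lambda x.u')\,u,\qquad
 \Let x=u_0|u_1\In u' \;:=\; \bigl(\lambda c.\,(c\,u_0)\oplus(c\,u_1)\bigr)\,(\lambda x.u').
\]
For an $m\times m$ matrix $M$ with $m\ge4$, define $t_M:=R\,R\,I$, where
\begin{align*}
 R &:= \lambda f.\lambda g.\ \mathit{Round}\oplus(g\,I),\\
 \mathit{Round} &:= \Let h_1=\false|\true\In\cdots\ \Let h_m=\false|\true\In\\
   &\phantom{{}:={}}\Let q=\bigl(\lambda z.\ h_1\oplus\dots\oplus h_m\oplus(g\,I)\bigr)\In\\
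   &\phantom{{}:={}}\Let x_1=I|q\In\cdots\ \Let x_m=I|q\In\\
   &\phantom{{}:={}}\Let y_1=I|P_1\In\cdots\ \Let y_m=I|P_m\In\ f\,f\,G,\\
 P_i &:= \lambda z.\ I\oplus(x_{j_1}I)\oplus\dots\oplus(x_{j_d}I)
   \qquad\text{where }\{j_1,\dots,j_d\}=\{j:M_{ij}=1\},\\
 G &:= \lambda z.\ (y_1I)\oplus\dots\oplus(y_mI).
\end{align*}
The term $t_M$ is closed and has size $\bigO(m^2)$. Given vectors
$\mathbf u,\mathbf v\in\{0,1\}^m$ and a sequence
$\mathbf h=(\mathbf h^1,\dots,\mathbf h^r)$ of $r\ge1$ such vectors, consider the input prefix
\[
 \pi(\mathbf h):=0\,\mathbf h^1\mathbf v\,\mathbf u\ \ 0\,\mathbf h^2\mathbf v\,\mathbf u
 \ \cdots\ 0\,\mathbf h^r\mathbf v\,\mathbf u .
\]

\begin{lem}\label{lem:gadget}
The following hold under each of the three strategies.
\begin{enumerate}
\item On the input $\pi(\mathbf h)\,1\,0\,0\cdots$, the term $t_M$ terminates after
 $\bigO(rm)$ principal steps. If $\mathbf u^{\top}M\mathbf v=0$, then $L=\bigO(m)$
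 throughout.
\item If $\mathbf u^{\top}M\mathbf v=1$, then for all $\rho\le r$ and $l\le m$
 there is a continuation of the input, independent of $\mathbf h$, with the following
 property. On $\pi(\mathbf h)$ followed by this continuation, $t_M$ terminates
 after $\bigO(rm)$ principal steps, and its value is $\true$ if and only if
 $\mathbf h^\rho_l=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Say that a \emph{round} begins whenever a name is created for $f$. The construct
$\Let x=u_0|u_1$ takes three principal steps, reads one bit $i$, binds $x$ to $u_i$
or to its value, and leaves the stack as it found it. So each of the first $r$
rounds reads one block of $\pi(\mathbf h)$, takes $\bigO(m)$ principal steps and
creates $\bigO(m)$ names. It ends in the tail call $f\,f\,G$, which binds the next
$g$ to this round's instance of $G$. The stack has bounded depth throughout.

For (1), round $r+1$ selects $g\,I$ and then $y_1I$. Whether $y_1$ is bound to $I$ or
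to $P_1$, the result is $I$ after a constant number of steps.

Suppose that the product is $0$. At any moment after the first round, let $X$
consist of the following names of the preceding round: its $f$, all its $y_i$, and
those $x_j$ with $\mathbf v_j=0$. The binding of a name in $X$ mentions only names
in $X$. Indeed, that $f$ has been evaluated, so it is bound to the closed term $R$.
Those $x_j$ are bound to $I$. Finally, $y_i$ is bound either to $I$ or, when
$\mathbf u_i=1$, to $P_i$, and in the latter case $M_{ij}=1$ forces $\mathbf v_j=0$.
The current round has access to earlier names only through the two arguments of the
call $f\,f\,G$ that started it, and their free names lie in $X$. So every live name
belongs to the current round or to $X$, and $L=\bigO(m)$.

For (2), take $i,j$ with $\mathbf u_i=M_{ij}=\mathbf v_j=1$. When the $G$ of some
round is applied, the input can select $y_iI$ and then $x_jI$, which applies the
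$q$ of that round. The input can then select either that round's $h_l$, or $g\,I$,
which applies the $G$ of the round before. Each such passage takes $\bigO(m)$
principal steps. Starting from $g\,I$ in round $r+1$, we descend to round $\rho$
and select $h_l$.
\end{proof}

\begin{thm}[Lower bound]\label{thm:lower}
If one of the three strategies has an $(a,b)$-evaluator with $a+b<1/2$, then the
OMv conjecture is false.
\end{thm}
\begin{proof}
Preprocess $M$ by compiling $t_M$, whose size is $n=\bigO(m^2)$. Use a word length
$w=\Theta(\log m)$ with $w\ge C\log(m^3)$. By Lem.~\ref{lem:gadget}(1), there are bounds
\[
 \Sigma=\Theta(m^{1+2b}),\qquad T=\Theta(r\,m^{1+2a})
\]
such that, whenever the product is $0$, the runner on the input
$\pi(\mathbf h)\,1\,0\,0\cdots$ halts within work space $\Sigma$ and time $T$. Here
$\Sigma$ does not depend on $r$. Counting registers and control state, the runner
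has at most $2^{C_1\Sigma w}$ configurations within work space $\Sigma$, for some
constant $C_1$. Choose
\[
 r:=\lceil C_1\Sigma w/m\rceil+1=\bigO(m^{2b}\log m).
\]
As $b<1/2$, all runs in Lem.~\ref{lem:gadget} have $n+k\le m^3$ once $m$ is large.
The word length is thus sufficient for all of them.

To answer a query $(\mathbf u,\mathbf v)$, draw $\mathbf h\in\{0,1\}^{rm}$
uniformly, and simulate the runner from its initial configuration on
$\pi(\mathbf h)\,1\,0\,0\cdots$. Answer $0$ if it halts within the bounds $\Sigma$
and $T$. Answer $1$ as soon as it exceeds one of them. If the product is $0$, the
answer is always right.

Suppose that the product is $1$, and let $\mathcal H$ be the set of $\mathbf h$ for
which we answer $0$. For $\mathbf h\in\mathcal H$, take the configuration at which
the runner first asks for a bit beyond $\pi(\mathbf h)$, or its halting
configuration if it never does. This configuration fits in work space $\Sigma$.
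The code is read-only and the input is one-way, so the configuration determines
the runner's report on every continuation. By Lem.~\ref{lem:gadget}(2) it therefore
determines $\mathbf h$. Hence $|\mathcal H|\le2^{C_1\Sigma w}\le2^{rm-m}$, and we
err with probability at most $2^{-m}$.

A query, including the clearing of the work memory, takes time
\[
 \bigO(T+\Sigma)=\bigO(m^{1+2(a+b)}\log m)=\bigO(m^{2-\epsilon})
\]
for some $\epsilon>0$. So $m$ queries are answered on-line in time
$\bigO(m^{3-\epsilon})$, with error probability at most $m2^{-m}\le1/3$.
\end{proof}

\begin{cor}[Square-root law]
Let $a,b\ge0$. Assuming the OMv conjecture, each of the three strategies has an
$(a,b)$-evaluator if and only if $a+b\ge1/2$.
\end{cor}
\begin{proof}
If $a+b\ge1/2$, use Thm.~\ref{thm:main} with $\tau=\min\{\lceil n^a\rceil,s\}$. Then
$\sqrt n/\tau\le n^b$, and $L=\bigO(k+1)$ shows that the word length suffices. The
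converse is Thm.~\ref{thm:lower}.
\end{proof}

\section{Related Work and Conclusion}\label{sec:related}

The use of fixed code and linked environments to remove the linear dependence on
$n$ is due to Accattoli and Barras~\cite{AB17}. Our transitions are those of a
conventional machine of this kind, with the update frames of
Sestoft~\cite{Ses97}. Unlike the DGoIM, which needs only pointer operations, our
machine relies on address arithmetic.

Space safety is usually obtained by choosing the representation of closures at
compile time. Shao and Appel~\cite{SA00} share parts of closures where this is
safe. Paraskevopoulou and Appel~\cite{PA19} prove flat closure conversion safe for
space, and Accattoli et al.~\cite{ABG25} analyse its time overhead.
Clinger~\cite{Cli98} compares the resulting space measures. The closest work to
ours is that of Flatt and Findler~\cite{FF25}, who obtain space safety for linked
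environments through the collector, for call-by-value. The case $\tau=1$ of
Thm.~\ref{thm:main} attains the time and the space bound together without a
size-of-source factor, and covers call-by-need as well. Paying for a collection
with the allocation that precedes it is a classical idea~\cite{App87}. Here it is
combined with a time limit, because tracing can cost far more than the memory in use.

Accattoli, Dal Lago and Vanoni~\cite{ADV24} give a variant of Krivine's machine
whose space is a reasonable cost model down to logarithmic space, but whose time is
unreasonable. They count bits and avoid sharing, whereas we count words and rely on
sharing, so the two sets of bounds are not directly comparable.

In summary, the bilinear bound of~\cite{MG19} can be replaced by an additive one
while the machine remains safe for space. A conflict between time and space appears
when space is measured against the number of live bindings. The product of the two
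overheads can then be brought down to $\bigO(\sqrt n)$, anywhere along the curve.

The upper bounds are unconditional, but they are amortised, and a single collection
can cause a long pause. The lower bound has three limitations. It assumes the OMv
conjecture, it uses a one-way input, and it concerns evaluators whose writable
memory is bounded separately from their read-only code. We do not know whether any
of the three can be removed.

\end{document}
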